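\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sn}{\mathrm{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\SR}{\mathrm{sr}}
\newcommand{\RD}{\mathrm{rd}}

\begin{document}
\title{Throughput-Optimal Mobile Relaying Without Duality:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mobile relay can collect data near a source and deliver it near a destination, but it can never forward more than it has received. Zeng, Zhang and Lim showed that this \emph{information-causality constraint} costs nothing when the first hop weakens and the second hop strengthens over time, so that classic water filling (WF) is optimal at both transmitters. Their proof uses Lagrange duality, a case analysis and three lemmas. In this paper, we prove the same theorem from one fact: a non-increasing sequence with zero sum has non-negative partial sums. Their theorem that one-way flight is optimal for free endpoints then follows by sorting. Their third theorem, that the relay need only stop above the source or the destination, is false as stated, and we give an explicit counterexample. We prove a corrected version, in which the relay flies at full speed except at the two terminals and at no more than five other points. Under an explicit condition, which their default numerical setting satisfies, the extra points are not needed.
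\end{abstract}

\section{Introduction}
Relaying through an unmanned aerial vehicle (UAV) makes the channels of both hops a matter of design. Because the UAV can store what it decodes, it can listen where the source is close and transmit where the destination is close. The price is that the two hops are coupled in every time slot, since the relay's buffer must never be overdrawn.

Zeng, Zhang and Lim \cite{ZZL} formulated the resulting throughput maximization problem and stated three theorems about it. Theorem~1, on which the other two rest, solves the power allocation problem in closed form when the channels vary monotonically. Theorem~2 shows that a relay with free endpoints may fly in one direction only, which makes Theorem~1 applicable to the joint design. Theorem~3 asserts that such a relay flies at full speed unless it is directly above the source or the destination. Theorem numbers and all comments below refer to the arXiv version of April 2016.

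The only earlier proofs of Theorem~1 known to us are in \cite{ZZL} and its conference version \cite{ZZLc}, and they take the same route. They dualize the causality constraints, divide the dual optimum into four cases, prove that all but the last multiplier vanish, and recover a primal solution through a relaxed problem and two more lemmas. We show that none of this is needed. The contributions are as follows.

\begin{itemize}
\item We prove Theorem~1 of \cite{ZZL} in full, without multipliers or cases. Choose the two water levels so that both hops carry the same total. The net inflow to the buffer is then non-increasing and sums to zero, so the buffer is never overdrawn. We also obtain the ``staircase'' form of the optimal powers for arbitrary channels by a short exchange argument.
\item Next, we deduce Theorem~2 of \cite{ZZL} in full, together with the reduction of the joint design to a max-min problem over the trajectory alone.
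\item Then, we show that Theorem~3 of \cite{ZZL} cannot be proved at its stated strength, because it is false. In our example, a relay at rest beats every trajectory that the theorem allows, however finely time is divided.
\item Lastly, we prove a corrected speed law for all parameters, and we recover the trajectories of \cite{ZZL} under a condition that is easy to check.
\end{itemize}

Several ingredients are due to others. That monotone WF rates protect the buffer is remarked after Theorem~1 of \cite{ZZL} and used inside the proofs of its Lemmas~1 and~5. Our point is that this observation and a trivial upper bound make up the entire proof. Sorting the trajectory is also an idea of \cite{ZZL}, and we supply two details that its proof lacks. Staircase WF and exchange arguments are familiar from energy harvesting communications \cite{HZ,YU}. Hovering away from the ground nodes is known to be optimal in some other UAV problems \cite{XZZ,WXZ}. Trajectories that alternate between hovering and full-speed flight were derived by duality, in continuous time, in \cite{HYXS,LX}. The device of bounding the number of hovering points by the degree of a polynomial appears in \cite{HYXS}. No result of these papers is assumed here.

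Section~\ref{sec:model} sets up the problem. Section~\ref{sec:power} treats a fixed trajectory, and Section~\ref{sec:free} treats the joint design with free endpoints. Section~\ref{sec:num} checks our condition on the parameters of \cite{ZZL}, and Section~\ref{sec:concl} concludes. The appendices contain the proofs.

\section{System Model and Problem Formulation}\label{sec:model}
We use the model of \cite{ZZL}. The source $\Sn$ is at $(0,0,0)$ and the destination $\D$ is at $(D,0,0)$. In slot $n=1,\dots,N$, with $N\ge2$, the relay $\R$ is at $(x[n],y[n],H)$. The channel-to-noise ratios of the two hops are
\begin{align*}
\gamma_{\SR}[n]&=\frac{\gamma_0}{H^2+x[n]^2+y[n]^2},\\
\gamma_{\RD}[n]&=\frac{\gamma_0}{H^2+(D-x[n])^2+y[n]^2}.
\end{align*}
With transmit powers $p_s[n],p_r[n]\ge0$, the rates are
\begin{align*}
R_s[n]&=\log_2(1+p_s[n]\gamma_{\SR}[n]),\\
R_r[n]&=\log_2(1+p_r[n]\gamma_{\RD}[n]).
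\end{align*}
Processing takes one slot, so $p_s[N]=p_r[1]=0$. Write $Q_s=\sum_n R_s[n]$ and $Q_r=\sum_n R_r[n]$ for the totals carried by the two hops. The problem with free endpoints is
\begin{align}
&\mathrm{(P1'):}\quad \max_{x,\,y,\,p_s,\,p_r}\ Q_r \notag\\
\text{s.t. }&\sum_{n=2}^{k+1}R_r[n]\le\sum_{n=1}^{k}R_s[n],\quad 1\le k<N,\label{eq:causal}\\
&\sum_n p_s[n]\le E_s,\qquad \sum_n p_r[n]\le E_r,\label{eq:budget}\\
&(x[n+1]-x[n])^2+(y[n+1]-y[n])^2\le V^2,\notag\\
&\hspace{12em}1\le n<N.\label{eq:speed}
\end{align}
These are the information-causality, energy and speed constraints. All of $D,H,V,\gamma_0,E_s,E_r$ are positive. We denote the optimal value by $R^*$. We write $[t]^+=\max\{t,0\}$ and $[t]_0^D=\min\{[t]^+,D\}$.

\section{Optimal Powers for a Fixed Trajectory}\label{sec:power}
In this section, $\gamma_{\SR}[n]$ and $\gamma_{\RD}[n]$ are any given positive numbers. Let (P1.1) be the problem of maximizing $Q_r$ over the powers, subject to \eqref{eq:causal} and \eqref{eq:budget}.

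\subsection{Arbitrary Channels}
We first record the staircase structure found in \cite[Sec.~III-A]{ZZL}. None of the theorems below depends on it.

\begin{proposition}\label{prop:stair}
(P1.1) has an optimal solution of the form
\begin{align*}
p_s[n]&=[\eta_n-1/\gamma_{\SR}[n]]^+,& 1&\le n<N,\\
p_r[n]&=[\xi_n-1/\gamma_{\RD}[n]]^+,& 1&< n\le N,
\end{align*}
with $\eta_n$ non-increasing and $\xi_n$ non-decreasing.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{A:stair}.
\end{IEEEproof}

\subsection{Monotone Channels}
\emph{Classic WF} with energy $E\ge0$ over gains $\gamma[n]$ is the allocation $p[n]=[\eta-1/\gamma[n]]^+$, where the level $\eta\ge\min_n1/\gamma[n]$ is fixed by $\sum_np[n]=E$. Its rates are $[\log_2(\eta\gamma[n])]^+$, and we call their sum $W(E)$. The following facts are standard \cite{CT}.

\begin{lemma}\label{lem:wf}
$W$ is continuous and strictly increasing, with $W(0)=0$. No allocation of energy at most $E$ has a total rate above $W(E)$.
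\end{lemma}
\begin{IEEEproof}
The energy and the total rate both increase continuously and strictly from $0$ as $\eta$ rises from $\min_n1/\gamma[n]$. For the second claim, note that $[\eta-1/\gamma[n]]^+$ maximizes $\ln(1+p\gamma[n])-p/\eta$ over $p\ge0$, and sum over $n$.
\end{IEEEproof}

Let $W_s$ be this function for $\gamma_{\SR}[1],\dots,\gamma_{\SR}[N-1]$, and $W_r$ the one for $\gamma_{\RD}[2],\dots,\gamma_{\RD}[N]$. The next result is Theorem~1 of \cite{ZZL}.

\begin{theorem}\label{th:wf}
Let $\gamma_{\SR}[n]$ be non-increasing and $\gamma_{\RD}[n]$ non-decreasing. Then the optimal value of (P1.1) is
\[
R^\circ=\min\{W_s(E_s),W_r(E_r)\}.
\]
It is attained by classic WF at both nodes, with the unique energies $\tilde E_s\le E_s$ and $\tilde E_r\le E_r$ that satisfy
\begin{equation}\label{eq:balance}
W_s(\tilde E_s)=W_r(\tilde E_r)=R^\circ.
\end{equation}
In particular, $\tilde E_s=E_s$ if $W_s(E_s)\le W_r(E_r)$, and $\tilde E_r=E_r$ otherwise.
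\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:wf}.
\end{IEEEproof}

Under this allocation, the content of the buffer is a concave function of time that starts and ends at zero. This is why the intermediate constraints in \eqref{eq:causal} need no attention.

\section{Joint Design with Free Endpoints}\label{sec:free}
\subsection{One-Way Flight}
For a trajectory with $y\equiv0$, write $W_s[x]$ and $W_r[x]$ for the values $W_s(E_s)$ and $W_r(E_r)$ along it. Let $v[n]=x[n+1]-x[n]$ be the length of \emph{step} $n$, and consider
\begin{align*}
\mathrm{(P2):}\quad\max_x\ &\min\{W_s[x],W_r[x]\}\\
\text{s.t. }&0\le x[n]\le D,\quad 0\le v[n]\le V,\quad\forall n.
\end{align*}
The maximum exists, because the objective is continuous and the feasible set is compact. The next result contains Lemma~3 and Theorem~2 of \cite{ZZL}.

\begin{theorem}\label{th:sort}
The optimal value of (P2) is $R^*$. Any solution of (P2), with $y\equiv0$ and the powers of Theorem~\ref{th:wf}, solves (P1$'$). Moreover, every design that satisfies \eqref{eq:budget} and \eqref{eq:speed}, whether or not it satisfies \eqref{eq:causal}, has
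\begin{equation}\label{eq:star}
\min\{Q_s,Q_r\}\le R^*.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:sort}.
\end{IEEEproof}

Thus the relay never has to turn back, and with free endpoints information causality costs no throughput.

\subsection{Where the Relay Stops}
Theorem~3 of \cite{ZZL} asserts that some solution of (P2) has $v[n]=V$ whenever $0<x[n]<D$, has $v[n]\in\{0,V\}$ at $x[n]=0$, and has $v[n]=0$ at $x[n]=D$. Taken literally, this rule cannot even join the two terminals unless $D/V$ is an integer. We therefore allow the step that leaves $\Sn$ and the step that reaches $\D$ to be shortened, as the formulas for scenarios (a) and (b) in \cite[Sec.~VI]{ZZL} do. This gives the \emph{ramps}
\begin{equation}\label{eq:ramp}
x[n]=[\bar x+(n-1)V]_0^D,\qquad \bar x\in\mathbb R.
\end{equation}
Every trajectory that obeys the rule is a ramp. Even this larger family can miss the optimum.

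\begin{proposition}\label{prop:counter}
Let $m$ be a positive integer, and take $H=100$, $D=200$, $N=100m$, $V=50/m$ and $\gamma_0E_s=\gamma_0E_r=14NH^2$. Then every ramp has throughput below $294m$, for all feasible powers. A relay at rest at $x=D/2$ achieves at least $297m$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{A:counter}.
\end{IEEEproof}

The argument in \cite[App.~E]{ZZL} shifts part of the trajectory in favor of the weaker hop. It breaks down when the two hops are equally strong, since the shift can then lower the minimum. A correct argument has to improve both hops at once, and it leads to the following statement. Put
\[
\phi(t)=t^{-2}\log_2(1+t^2/H^2),\qquad t>0.
\]

\begin{theorem}\label{th:speed}
(a) There are a solution $x$ of (P2) and a set $Z\subset(0,D)$ of at most five points such that $v[n]=V$ whenever the interval $[x[n],x[n+1]]$ contains no point of $Z\cup\{0,D\}$.

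(b) If $D>H$ and
\begin{equation}\label{eq:cond}
R^*\ge\gamma_0\max\{E_s,E_r\}\,\phi(D-H),
\end{equation}
then some ramp \eqref{eq:ramp} solves (P2).
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:speed}.
\end{IEEEproof}

Each point of $Z$ lies on at most two steps of positive length, and each terminal on at most one. By part (a), the speed is therefore $0$ or $V$ in all but at most twelve steps, however large $N$ is. To verify \eqref{eq:cond}, it is enough to exhibit one feasible design whose throughput reaches the right-hand side. Along the ramps, $W_s[x]$ is non-increasing in $\bar x$ and $W_r[x]$ is non-decreasing. Under \eqref{eq:cond}, a single bisection over $\bar x\in[-(N-1)V,D]$ thus solves (P1$'$), in place of the separate scenarios of \cite{ZZL}.

\section{Numerical Example}\label{sec:num}
The default setting of \cite[Sec.~VII]{ZZL} has $D=2000$~m, $H=100$~m, a top speed of $50$~m/s, $\gamma_0=80$~dB and an average power of $10$~dBm at each node. Take a horizon of $100$~s in slots of $1$~s, so that $N=100$, $V=50$ and $\gamma_0E_s=\gamma_0E_r=10^8$. The right-hand side of \eqref{eq:cond} is
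\[
10^8\log_2(362)/1900^2<236.
\]
Now fly $x[n]=[50(n-30)]_0^D$. Let $\Sn$ spread its energy evenly over the first $30$ slots, and $\R$ over the last $30$. This design is feasible, so
\[
R^*\ge30\log_2(1+1000/3)>251.
\]
Hence \eqref{eq:cond} holds, and a ramp is optimal in this setting.

\section{Conclusions and Open Questions}\label{sec:concl}
The optimality of classic WF for a relay moving toward its destination comes down to the sign of the partial sums of a monotone sequence. Sorting then gives the optimality of one-way flight. Hovering only above the terminals is not optimal in general, but it is optimal under \eqref{eq:cond}, and a binary speed suffices in all but a bounded number of slots. Two questions remain.
\begin{itemize}
\item \emph{Hovering points:} We do not claim that the bound of five is tight, and we have no closed form for the set $Z$.
\item \emph{Range of validity of ramps:} Condition \eqref{eq:cond} is shown only to be sufficient. The exact set of parameters for which a ramp is optimal is not determined here.
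\end{itemize}

\appendices

\section{Proof of Theorem~\ref{th:wf}}\label{A:wf}
Constraint \eqref{eq:causal} with $k=N-1$ reads $Q_r\le Q_s$. By Lemma~\ref{lem:wf}, every feasible allocation therefore has $Q_r\le R^\circ$.

By the same lemma, \eqref{eq:balance} has a unique solution, and it lies within the budgets. Let $\eta$ and $\xi$ be the corresponding water levels. For $1\le n<N$, the difference
\begin{multline*}
R_s[n]-R_r[n+1]\\
=[\log_2(\eta\gamma_{\SR}[n])]^+-[\log_2(\xi\gamma_{\RD}[n+1])]^+
\end{multline*}
is non-increasing in $n$, and by \eqref{eq:balance} it sums to zero. The mean of its first $k$ terms is at least the mean of all its terms, which is zero. This is \eqref{eq:causal}. The allocation is thus feasible and has $Q_r=R^\circ$. \hfill$\blacksquare$

The proof applies unchanged to the slack-variable form of (P1.1) in \cite{ZZL}, where $R_r[n]$ may be smaller than the capacity of slot $n$.

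\section{Proof of Theorem~\ref{th:sort}}\label{A:sort}
Take any design that satisfies \eqref{eq:budget} and \eqref{eq:speed}. Replace each $(x[n],y[n])$ by $([x[n]]_0^D,0)$. This lengthens no step and no link. Then sort the positions into $\tilde x[1]\le\dots\le\tilde x[N]$. The unsorted path must cross each gap between consecutive sorted values in a single step, so no gap exceeds $V$. Hence $\tilde x$ is feasible for (P2).

After sorting, the source's slots $1,\dots,N-1$ hold the $N-1$ positions nearest to $\Sn$, and the relay's slots $2,\dots,N$ hold the $N-1$ positions nearest to $\D$. Up to order, each node thus has gains at least as large as before. Lemma~\ref{lem:wf} gives $Q_s\le W_s[\tilde x]$ and $Q_r\le W_r[\tilde x]$, so $\min\{Q_s,Q_r\}$ is at most the value of (P2).

A design that also satisfies \eqref{eq:causal} has $Q_r=\min\{Q_s,Q_r\}$. So $R^*$ is at most the value of (P2). Conversely, the channels along a solution of (P2) are monotone, and Theorem~\ref{th:wf} attains that value. \hfill$\blacksquare$

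The two details added to \cite[App.~D]{ZZL} are the speed check and the treatment of the end slots. Sorting changes which positions each node uses, so the WF totals can increase rather than stay equal.

\section{Proof of Theorem~\ref{th:speed}}\label{A:speed}
Let $x$ solve (P2), and give each node classic WF with its whole budget. For some $a,b>0$,
\begin{align*}
\gamma_0p_s[n]&=[a^2-x[n]^2]^+,& n&<N,\\
\gamma_0p_r[n]&=[b^2-(D-x[n])^2]^+,& n&>1.
\end{align*}
These powers stay fixed throughout the proof. We have $Q_s,Q_r\ge R^*$. By \eqref{eq:star}, \emph{no change of positions that respects the speed limit can increase both $Q_s$ and $Q_r$}.

Since $x$ is non-decreasing, $\Sn$ transmits exactly in slots $1,\dots,j$ and $\R$ exactly in slots $i,\dots,N$, for some $i$ and $j$. Put $k=\max\{i,j\}$ and define
\[
z[n]=\begin{cases}
[x[i]-(i-n)V]_0^D,& n<i,\\
x[n],& i\le n\le k,\\
[x[k]+(n-k)V]_0^D,& n>k.
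\end{cases}
\]
For $n<i$, the relay is silent and $z[n]\le x[n]$. For $n>k$, the source is silent and $z[n]\ge x[n]$. Neither total decreases, so $z$ also solves (P2).

Call step $n$ of $x$ \emph{slow} if $i\le n<j$, $v[n]<V$ and $0<x[n]\le x[n+1]<D$. Every step of $z$ has length $V$, touches $0$ or $D$, or is a slow step of $x$. It remains to locate the slow steps. Both nodes transmit at both ends of a slow step, so it lies in the interval
\[
J=(0,D)\cap(D-b,a).
\]

Suppose that steps $n$ and $m$ are slow and $n\ne m+1$. Then we may slightly lower $x[n]$ and slightly raise $x[m+1]$ without violating \eqref{eq:speed}. Indeed, only $v[n]$ and $v[m]$ increase, both are below $V$, and every step starts out above $-V$. To measure the effect, we use the loss of rate per unit of horizontal distance $d$,
\begin{align*}
g(p,d)&=-\frac{\partial}{\partial d}\log_2\Big(1+\frac{\gamma_0p}{H^2+d^2}\Big)\\
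&=\frac{2}{\ln2}\cdot\frac{d}{H^2+d^2}\cdot\frac{\gamma_0p}{H^2+d^2+\gamma_0p}.
\end{align*}

\subsubsection*{Part (a)}
If there is no slow step, take $Z=\emptyset$. Otherwise, at the ends of slow steps put $A_n=g(p_s[n],x[n])>0$ and $B_n=g(p_r[n],D-x[n])>0$. For any slow steps $n$ and $m$, we claim that
\begin{equation}\label{eq:ratio}
A_n/B_n\le A_{m+1}/B_{m+1}.
\end{equation}
If not, then $n\ne m+1$, and we can choose $\theta$ with $B_n/B_{m+1}<\theta<A_n/A_{m+1}$. Lower $x[n]$ by $\epsilon$ and raise $x[m+1]$ by $\theta\epsilon$. At $\epsilon=0$, the derivatives of $Q_s$ and $Q_r$ are $A_n-\theta A_{m+1}>0$ and $\theta B_{m+1}-B_n>0$. Both totals increase, which is impossible.

Substituting the powers shows that $A_n/B_n$ is a fixed positive multiple of $\rho(x[n])$, where
\[
\rho(t)=\frac{t\,(a^2-t^2)\,(H^2+(D-t)^2)}{(D-t)\,(b^2-(D-t)^2)\,(H^2+t^2)}
\]
is continuous and positive on $J$. Let $c$ be the largest value of $\rho(x[n])$ over slow steps $n$. By \eqref{eq:ratio}, every slow step $m$ has $\rho(x[m])\le c\le\rho(x[m+1])$. It therefore contains a point of $Z=\{t\in J:\rho(t)=c\}$. After the denominator is cleared, $\rho(t)=c$ is a quintic equation with leading coefficient $-(1+c)\ne0$. So $|Z|\le5$, and $z$ is the required solution.

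\subsubsection*{Part (b)}
A slot with $s=\gamma_0p_s[n]\in[0,a^2]$ carries the rate $-\log_2(1-s/(H^2+a^2))$. This is convex in $s$, so it lies below its chord $s\,\phi(a)$ on $[0,a^2]$. Summing gives $R^*\le Q_s\le\gamma_0E_s\phi(a)$. As $\phi$ is strictly decreasing, \eqref{eq:cond} forces $a\le D-H$. In the same way, $b\le D-H$. Every slot in which both nodes transmit thus has $H<x[n]<D-H$.

Suppose that step $n$ is slow. Lower $x[n]$ and raise $x[n+1]$, each by $\epsilon$. Then
\[
\frac{dQ_s}{d\epsilon}=g(p_s[n],x[n]-\epsilon)-g(p_s[n+1],x[n+1]+\epsilon).
\]
This is positive for all small $\epsilon>0$, because $p_s[n]\ge p_s[n+1]>0$, while $g$ increases in $p$ and strictly decreases in $d\ge H$. The same argument, with distances measured from $\D$, shows that $Q_r$ increases too. This is impossible, so no step is slow. All steps with $i\le n<j$ therefore have length $V$, and $z[n]=[x[i]+(n-i)V]_0^D$ is a ramp. \hfill$\blacksquare$

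\section{Proof of Proposition~\ref{prop:counter}}\label{A:counter}
Measure lengths in units of $H$ and powers in units of $H^2/\gamma_0$. Then $D=2$, and each budget is $14N$. At rest at $x=1$, power $14$ gives the rate $\log_2(1+14/2)=3$ on each hop. Using it in all $N-1$ available slots satisfies \eqref{eq:causal} and yields $3(N-1)\ge297m$.

Now take a ramp, and write $x[n]=1+t_n$ with $|t_n|\le1$. The squared link lengths $u_n=1+(1+t_n)^2$ and $w_n=1+(1-t_n)^2$ satisfy
\[
u_n+w_n\le6,\qquad u_nw_n=4+t_n^4.
\]
At most $D/V=4m$ slots of a ramp lie strictly between the terminals. In those slots $u_nw_n\ge4$, and in all others $u_nw_n=5$. The $2N$ numbers $u_n+p_s[n]$ and $w_n+p_r[n]$ sum to at most $34N$. By the inequality of arithmetic and geometric means,
\begin{align*}
2^{Q_s+Q_r}&=\prod_{n=1}^N\frac{(u_n+p_s[n])(w_n+p_r[n])}{u_nw_n}\\
&\le\Big(\frac{17^2}{5}\Big)^{N}\Big(\frac54\Big)^{4m}.
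\end{align*}
Since $\log_2(289/5)<5.86$ and $\log_2(5/4)<0.33$, we conclude that $Q_r\le(Q_s+Q_r)/2<293m+0.66m<294m$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:stair}}\label{A:stair}
The optimal solutions form a non-empty compact set. Choose one with the least total energy. The source spends $(2^{R_s[n]}-1)/\gamma_{\SR}[n]$ in slot $n$, and the derivative of this with respect to $R_s[n]$ is $\ell[n]\ln2$, where $\ell[n]=p_s[n]+1/\gamma_{\SR}[n]$.

Let $m<n$ and $p_s[n]>0$. Moving a little source rate from slot $n$ to slot $m$ preserves \eqref{eq:causal} and $Q_r$. It cannot save energy, so $\ell[m]\ge\ell[n]$. The non-increasing sequence $\eta_n=\min_{m\le n}\ell[m]$ therefore equals $\ell[n]$ when $p_s[n]>0$, and it is at most $1/\gamma_{\SR}[n]$ when $p_s[n]=0$. This is the stated form of $p_s$. For the relay, move rate to later slots and take $\xi_n=\min_{m\ge n}(p_r[m]+1/\gamma_{\RD}[m])$. \hfill$\blacksquare$

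\end{document}
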